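# Resilience Without Postselection: Optimal Readout-Error Correction for Dynamic Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mid-circuit measurements let shallow circuits implement global operations, but one misreported outcome can spoil the result. Smith *et al.* recently showed how to detect such errors in a family of GHZ-based primitives without extra ancillas, at an acceptance rate that falls exponentially with system size. Here we correct these errors, keep every shot, and determine the optimal depth. For any readout error rate $p<1/2$, we measure a $D$-dimensional array of $N$ qubits in depth $t$ with failure probability $Ne^{-\Omega(t^{D+1})}$, using no spare qubits. This protects any lattice dynamic circuit whose measured qubits have uniformly positive density. We then let every gate, reset and idle step fail with probability $\epsilon$. For $D\ge2$, we distribute and collapse a control qubit with error $O(N\epsilon)$, the best order possible even with perfect readout, in a depth independent of $N$. Finally, we prove that fan-out, Pauli rotations, the Hadamard test and GHZ preparation with error $\delta$ require depth $\Omega(\log^{1/(D+1)}(N/\delta))$, matching our constructions. The bound allows postselection and any number of ancillas, and it holds on full lattices, where long-range entanglement itself is available in constant depth. Below this depth scale, the best fidelity with the W state tends to $1/e$, the value attained by a product state.

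## I. Introduction

Measurement and feedforward give constant-depth implementations of operations that require growing depth in a unitary circuit. Examples include fan-out gates and the preparation of GHZ, W and Dicke states and of certain matrix product states [1–4]. These protocols typically use a number of measurement outcomes proportional to the system size $N$. At a fixed readout error rate, their feedforward corrections become unreliable as $N$ grows.

Smith, Pokharel, Maurya and Takita [5] expressed many such protocols through two primitives. DISTRIBUTE spreads a control qubit over a GHZ state, and COLLAPSE gathers it back. They added checks that detect readout errors in constant depth with no additional ancillas, and demonstrated improved fidelities on hardware. Since $\Theta(N)$ checks must all pass, the acceptance rate is $e^{-\Omega(N)}$. They left active correction open, in particular for non-Clifford controlled operations.

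In this work, we replace detection of readout errors by correction and find its cost up to constant factors.

First, we correct an entire measurement layer *in place*. The measured qubits are mixed by CNOT gates and read again, so that each qubit carries redundancy for its neighbours. In depth $t$, the reports form a code of distance $\Omega(t^{D+1})$. The method needs no GHZ or Clifford structure.

Second, we give versions of DISTRIBUTE and COLLAPSE for faulty gates and destructive measurements. Their depth grows as the gate fault rate $\epsilon$ decreases, but for $D\ge 2$ only $O(N)$ of their locations are sensitive to a single fault. Readout noise then costs only a constant factor in the error.

Third, we prove matching lower bounds. The main tool converts readout errors anywhere in an adaptive circuit into independent flips of its inputs or outputs. It applies to each measurement record separately, so postselection cannot evade it.

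The closest work besides Ref. [5] is that of Cao and Lin [6]. They consider two qubits joined by a single route and show that the entangling distance at depth $t$ is $e^{\Theta(t^2)}$ on a chain and $e^{\Theta(t^3)}$ on the square lattice. Their construction copies each outcome onto a patch of spare qubits and rereads the copies, assuming ideal gates. Our second construction builds on that idea and adds the control of gate faults. Their lower bound cuts the route, and on a chain it already excludes constant depth for tasks that entangle the two ends. It gives no such obstruction on a full lattice with $D\ge2$, where noise-robust Bell pairs [7, 8] and long-range GHZ-type order [9] can be generated in constant depth. Our bounds cover that case.

Readout has also been protected by encoding into additional qubits [10], by block coding [11], and by measuring redundant commuting observables [12]. Our first construction applies this coding principle with nearest-neighbour gates, no additional qubits and optimal depth.

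Section II gives the two constructions, and Sec. III applies them to gates and states. Section IV proves optimality, and Sec. V concludes. All results are analytic.

## II. Error correction for dynamic circuits

We use the model of Ref. [6]. Qubits occupy sites of $\mathbb Z^D$, with at most $q$ per site, and distances are measured in the maximum norm. A *gate layer* applies disjoint one- and two-qubit operations, including resets, within sites or between nearest neighbours. A *readout round* measures any set of qubits in the $Z$ basis.

Each measurement projects according to its true outcome. It then issues a *report*, which is flipped independently with probability $p\in(0,1/2)$. Later operations may depend on all earlier reports, and classical processing is free. A circuit with $d$ gate layers and $r$ readout rounds has depth $t=d+r$. Implicit constants may depend on $D$, $q$ and $p$.

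A construction has error $\delta$ if it is a mixture in which the ideal operation has weight at least $1-\delta$. Gates are ideal until Sec. II B.

### A. Correcting a measurement layer in place

Rereading each of $N$ qubits takes $\Theta(\log N)$ rounds to make all outcomes reliable. Copying is faster, but a fully occupied array has no room for copies. We instead read different invertible linear functions of the same bits.

#### 1. On a line

For every $L$ there is an invertible binary $L\times L$ matrix $A$ such that

$$|x|+|Ax|>L/5\qquad\text{for all }x\ne0, \tag{1}$$

where $|x|$ is the Hamming weight. This is the standard Wozencraft argument [13]. Let $A$ be multiplication by a uniformly random nonzero element of $\mathbb F_{2^L}$. For $x\neq0$, the vector $Ax$ is uniform among nonzero vectors. The expected number of violations of Eq. (1) is therefore at most

$$\frac{2^{2Lh(1/10)}-1}{2^L-1}<1,$$

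since the binary entropy satisfies $h(1/10)<1/2$.

Every invertible linear map on a line of $L$ qubits has an ancilla-free, nearest-neighbour CNOT circuit of depth at most $5L$ [14]. We can thus read $x$, apply $A$, read $Ax$, and undo $A$.

For example, take $L=4$ and let $A$ have zeros on the diagonal and ones elsewhere. The two rounds then form the extended Hamming code of distance four. Two rounds of plain rereading have distance two.

#### 2. In $D$ dimensions

Divide an array of side $n\ge L$ into boxes whose side lengths $L_1,\dots,L_D$ lie in $[L,2L)$. Within a box, let $A_i$ apply a matrix satisfying Eq. (1) to every line parallel to axis $i$. These maps commute. For $S\subseteq\{1,\dots,D\}$, write $A_S=\prod_{i\in S}A_i$.

Visit all $2^D$ subsets $S$ along a cyclic Gray code that starts and ends at the empty set. Each transition applies one map $A_i^{\pm1}$. At each subset, read every qubit $\nu$ times. All boxes are processed in parallel. Define

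$$\chi=-\ln\!\big[2\sqrt{p(1-p)}\big]>0 .$$

**Result 1.** *This circuit uses fewer than $10\cdot2^DL$ CNOT layers and $2^D\nu$ readout rounds, with no ancillas or feedforward. It acts on the state exactly as an ideal $Z$ measurement of all $N$ qubits. The outcome is decoded correctly whenever each box has fewer than $\nu(L/5)^D/2$ wrong reports. If $\nu\ge 2\cdot5^D\ln2/\chi$, the failure probability is at most*

$$N\exp\!\Big[-\frac{\chi\,\nu L^D}{2\cdot 5^D}\Big]. \tag{2}$$

*Proof.* The first round projects a box onto a basis state $|x\rangle$. Every later gate permutes basis states without phases, so the later true outcomes are the strings $A_Sx$. The cycle ends in $|x\rangle$. The operation associated with $x$ is therefore the projector $|x\rangle\langle x|$, even if the box is entangled with other qubits.

The strings $A_Sx$ form a product code [15]. For $x\neq0$ and a box of volume $v$,

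$$\sum_S|A_Sx|\ \ge\ \prod_i (L_i/5)=5^{-D}v. \tag{3}$$

To see this, choose a line along axis 1 on which $x$ is nonzero. By Eq. (1), the arrays $x$ and $A_1x$ together have more than $L_1/5$ nonzero slices perpendicular to that axis. The remaining maps act within slices, so Eq. (3) follows by induction on $D$.

With repetitions, the code has distance at least $\Delta=5^{-D}\nu v$. Nearest-codeword decoding corrects fewer than $\Delta/2$ errors. A competing codeword at distance $w$ is at least as close to the reports only if at least half of those $w$ reports are flipped. The Chernoff bound gives this event probability at most $e^{-\chi w}$. A box therefore fails with probability at most

$$2^ve^{-\chi\Delta}\le e^{-\chi\Delta/2}.$$

Summing over boxes gives Eq. (2). With ties counted as failures, the failure event depends only on the flips, so Eq. (2) bounds the error as defined above. ∎

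Taking $\nu$ proportional to $L$ gives error $Ne^{-\Omega(t^{D+1})}$ in depth $t$. Exhaustive decoding takes time $2^{O(L^D)}$ per box. This is $(N/\delta)^{o(1)}$ at the depth needed for error $\delta$.

#### 3. General dynamic circuits

Consider a dynamic circuit on $N$ qubits in a cube, with $T$ measurement layers. Divide the cube into a grid of cells of bounded size. Suppose that, in each measurement layer, every cell contains a qubit that is either measured or in a known computational basis state. Qubits of the second kind may be added to the measured set without effect.

Select one measured qubit per cell, swap it to a corner of its cell, apply Result 1 to the array of corners, and swap it back. A CNOT between adjacent corners costs a bounded number of gates and restores the qubits in between. A bounded number of such passes covers all measured qubits, since selecting a qubit again does no harm.

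By a union bound, the whole circuit has error $\delta$ once each measurement layer is given depth

$$O\big(\log^{1/(D+1)}(NT/\delta)\big). \tag{4}$$

The required boxes fit in the array for large $N$ whenever $\log(T/\delta)=O(N)$. The original gate layers, qubit count and number of feedforward steps are unchanged.

If the density condition fails, one spare qubit per cell restores it. Every dynamic circuit on the cube is therefore covered with an arbitrarily small constant fraction of extra qubits.

### B. DISTRIBUTE and COLLAPSE with faulty gates

DISTRIBUTE is the isometry $|b\rangle\mapsto|b\rangle^{\otimes N}$ for $b\in\{0,1\}$, and COLLAPSE is its inverse [5, 16]. Result 1 protects their readout, but with faulty gates a union bound adds an error $O(Nt\epsilon)$. We now remove the factor $t$.

Each gate, reset and idle step is now faulty with probability at most $\epsilon$, in which case it acts arbitrarily on its qubits. Each measurement independently *misfires* with probability $p$. A misfire may give any report and may also damage the measured qubit. The locations of faults and misfires are independent of the quantum state.

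Partition the array of ancillas into cubic patches of side $L\ge4$, where $L$ is a power of two. Call the corner $(0,\dots,0)$ of a patch its *origin* and the opposite corner its *anchor*. Boundary patches are treated in App. A. We use two subroutines.

**SPREAD** copies the origin onto the whole patch, following the H-tree layout of circuit design [17]. For $h=L/2,L/4,\dots,1$, and for each axis in turn, every existing copy creates another at distance $h$ along that axis. It resets its neighbour, applies a CNOT to it, and moves the new copy with $h-1$ SWAPs. Few copies exist during the long moves.

**READ** measures the origin. It runs SPREAD only through $h=2$, leaving *holders* on the sites whose coordinates are all even. The next site along axis 1 serves as each holder's *probe*. For $D=1$, we omit the pair whose probe would be the anchor. Then READ repeats the following $L$ times: reset each probe, copy its holder onto it, and measure the probe. It returns the majority of all reports. The anchor is never touched.

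Choose a spanning tree of adjacent patches, rooted at the patch containing the control. DISTRIBUTE proceeds as follows.

1. Move the control to the root anchor. Prepare every other anchor in $|+\rangle$.
2. In each nonroot patch, reset the origin and compute onto it the parity of that patch's anchor and its parent's anchor.
3. READ these origins.
4. Flip each anchor if the decoded parities on its path to the root have odd sum.
5. Move each anchor to its origin and run SPREAD.

Each list of parities occurs with the same amplitude for both control values, and it fixes every anchor relative to the control. Step 4 therefore leaves one GHZ qubit per patch, and Step 5 fills the patches.

COLLAPSE runs SPREAD backwards without its resets. It then applies a Hadamard gate and READ to every nonroot origin. Outcomes $x_j$ leave the phase $(-1)^{b\sum_jx_j}$ on the root qubit, which a conditional $Z$ gate removes.

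**Result 2.** *These circuits use only the $N$ qubits of the distributed control. Each has depth $O(L)$, one feedforward step, no postselection, and error*

$$\delta\le C\,gN\epsilon+Ne^{-cL^{D+1}},\qquad g=\begin{cases}1,&D\ge2,\\ \log_2L,&D=1,\end{cases} \tag{5}$$

*where $C,c>0$ depend only on $D$ and $p$. For $D\geq2$, error $O(N\epsilon)$ is thus reached in depth $O(\log^{1/(D+1)}(1/\epsilon))$, independently of $N$.*

The proof is in App. A.

The order $N\epsilon$ cannot be improved, even with perfect readout and postselection. Independent $Z$ faults in the last layer of DISTRIBUTE multiply the GHZ coherence by $(1-2\epsilon)^N$. This forces an error of at least $[1-(1-2\epsilon)^N]/2$.

## III. Error-corrected primitives

We now insert these constructions into the circuits of Ref. [5]. Write

$$\tau=\log^{1/(D+1)}(N/\delta).$$

### A. Multi-qubit gates

Let $U$ be a nearest-neighbour circuit of depth $k$, with an ancilla beside each data qubit. We apply DISTRIBUTE, control each gate of $U$ on a nearby ancilla, and apply COLLAPSE. With ideal gates, this implements controlled-$U$ with error $\delta$ in depth $O(k+\tau)$. Decoding precedes the controlled gates, so $U$ need not be Clifford.

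Fan-out is the case $U=X^{\otimes N}$. For a Pauli string $P$, start the control in $|+\rangle$, apply controlled-$P$, rotate the control by $R_x(\phi)$, and READ it. Applying $P$ on outcome 1 leaves $e^{-i\phi P/2}$ on the data. Both gates have depth $O(\tau)$.

The Hadamard test starts the control in $|+\rangle$ and READs it in the $X$ or $Y$ basis. Suppose that the input state also has preparation depth $O(k)$. Its preparation can be timed to finish with DISTRIBUTE, and the data can be discarded after controlled-$U$. For $D\ge2$, Result 2 then gives total error $O(Nk\epsilon)$, including faults on the data, in depth $O(k+\log^{1/(D+1)}(1/\epsilon))$. Every shot is used.

### B. State preparation

DISTRIBUTE applied to $|+\rangle$ prepares a GHZ state deterministically.

For the W state, the protocol of Refs. [3, 5] starts from identical qubits with mean total excitation number $\mu$. It measures $Z^{\otimes N}$ by a Hadamard test and keeps the odd outcome. As $N\to\infty$, its success probability is $(1-e^{-2\mu})/2$ and its fidelity is $\mu/\sinh\mu$.

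With ideal gates and corrected readout, any fixed fidelity below one is therefore reached in depth $O(\log^{1/(D+1)}N)$. Only the protocol's own heralding remains, and its cost does not grow with $N$. The same holds for Dicke states of fixed weight, which need a bounded number of such tests [3, 5].

Result 1 makes no assumption about the state being measured. It thus also protects the readout in preparations of matrix product states with more than two branches [4], which the checks of Ref. [5] do not cover.

## IV. Optimality

In this section, a circuit may use arbitrary local channels in its gate layers, shared randomness, and any number of ancillas prepared in a product state across sites. It may also postselect. We say that it has error $\delta$ if, for every input, it accepts with positive probability and its accepted output is within trace distance $\delta$ of the ideal one. Input and output locations are fixed but arbitrary. We take $d,r\ge1$.

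**Result 3.** *Let $2^{-N}\le\delta\le1/4$. Consider any of the following $N$-qubit tasks: DISTRIBUTE, COLLAPSE, fan-out, the rotation $e^{-i\pi Z^{\otimes N}/4}$, the Hadamard test of $Z^{\otimes N}$, or measurement of all qubits. Achieving error $\delta$ requires*

$$rd^D=\Omega\big(\log(N/\delta)\big),\qquad\text{and hence}\qquad t=\Omega(\tau). \tag{6}$$

Equation (2) attains this trade-off between gate layers and readout rounds whenever $r$ exceeds a constant. Setting $\delta=\Theta(N\epsilon)$, within the stated range, shows that the depth in Result 2 is also optimal.

### A. Readout errors as hidden bit flips

As in Ref. [6], fix the full *record* $R$, consisting of the reports and the random seed. This fixes every adaptive choice. Call the resulting nonadaptive circuit the *frozen* circuit, and let it store each true outcome in a classical register at the measured site.

Let $P$ denote probabilities in the frozen circuit, and let $m$ be its list of true outcomes. If $o$ is the result of any further ideal measurement, then

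$$\Pr(R,o)=C_R\sum_mP(m,o)\Big(\frac p{1-p}\Big)^{\#\{i\,:\,m_i\ne R_i\}}, \tag{7}$$

where $C_R$ depends only on $R$.

Choose regions $B_1,\dots,B_K$ at mutual distance greater than $4d$. Group the true outcomes as $m=(m^0,m^1,\dots,m^K)$, where $m^j$ contains those within distance $2d$ of $B_j$ and $m^0$ contains the rest. Suppose each group with $j\ge1$ has at most $V$ outcomes. The weight in Eq. (7) then factors as $\prod_{j=0}^K w_j(m^j)$, with

$$\kappa\le w_j\le1\quad(j\geq1),\qquad \kappa=\Big(\frac p{1-p}\Big)^V. \tag{8}$$

**Lemma.** *Let $P(m|z)$ be a distribution for each $z\in\{0,1\}^K$. Suppose that, for every $j\ge1$, summing over $m^j$ removes its dependence on $z_j$. If $w_0\ge0$ and Eq. (8) holds, then*

$$f(z):=\sum_mP(m|z)\prod_{j=0}^Kw_j(m^j)=\sum_{y\in\{0,1\}^K}c(y)\,\kappa^{|y\oplus z|} \tag{9}$$

*for some coefficients $c(y)\ge0$.*

Thus the record is no more informative than a copy of $z$ whose bits are flipped independently with probability $\kappa/(1+\kappa)$. For one bit, this is the reduction to randomized response used in differential privacy [18]. For many bits, bounded likelihood ratios alone are insufficient, and the proof uses the no-signalling hypothesis.

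*Proof.* The matrix $\kappa^{|y\oplus z|}$ is a tensor power of an invertible $2\times2$ matrix. Inverting it gives

$$(1-\kappa^2)^Kc(y)=\sum_{z,m}P(m|z)\,w_0\prod_{j=1}^Kh_j,\qquad h_j=\begin{cases}w_j,&z_j=y_j,\\-\kappa w_j,&z_j\ne y_j.\end{cases}$$

Let $g_j=\kappa(-1)^{z_j\oplus y_j}$. If $h_j$ is replaced by $g_j$, the sum vanishes. Indeed, the sum over $m^j$ removes all other dependence on $z_j$, and the two values of $g_j$ then cancel. This holds for any choice of the other factors that does not involve $(z_j,m^j)$.

We may therefore replace $h_j$ by $h_j-g_j$, one index at a time, without changing the sum. The new factor is either $w_j-\kappa$ or $\kappa(1-w_j)$, and both are nonnegative. ∎

The lemma applies in two ways.

*Inputs.* Let $z_j$ select a local unitary applied in $B_j$ to an arbitrary initial state. Let $o$ be measured at distance greater than $d$ from all regions. Include this final outcome in $m^0$, and include in $w_0$ the indicator that it equals $o$. The light cone of the frozen circuit supplies the hypothesis of the lemma. Hence $\Pr(R,o|z)$ has the form (9).

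*Outputs.* Let the initial state be a product state, and let $z_j$ be a binary measurement of the output in $B_j$. In the frozen circuit, $z_j$ is independent of everything at distance greater than $2d$ from $B_j$, because the backward light cones are disjoint. This includes all the other $z_i$ and all outcomes outside $m^j$. Thus $P(z)=\prod_j\pi_j(z_j)$ and the hypothesis holds. Equations (7) and (9) give

$$\Pr(z|R)\ \propto\ \sum_yc(y)\prod_j\pi_j(z_j)\,\kappa^{y_j\oplus z_j}. \tag{10}$$

Any deterministic $z_j$ is omitted when applying the lemma, with $m^j$ absorbed into $m^0$. Write $\theta_j=\pi_j(1)/\pi_j(0)\in[0,\infty]$. Equation (10) is a mixture of product distributions in which the odds of $z_j=1$ are either $\kappa\theta_j$ or $\theta_j/\kappa$.

For Result 3, each region is a single site, and $V=qr(4d+1)^D$. Put $b_0=q(8d+1)^D$. If $b_0>N/4$, then $d^D=\Omega(N)$ and Eq. (6) already holds. Otherwise, a greedy choice among the $N$ qubits gives

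$$K\ge N/b_0-1\ge\max\{3,\,N/(2b_0)\} \tag{11}$$

qubits at distance greater than $4d$ from one another and from any one designated output site. We show below that every task requires $K\kappa\le2\delta$. It follows that

$$\ln(N/\delta)\le V\ln\frac{1-p}p+\ln(4b_0)=O(rd^D),$$

which is Eq. (6).

### B. Multi-qubit gates

Every task in Result 3 except DISTRIBUTE reveals the parity of bits $z_j$ encoded in the selected qubits.

- For COLLAPSE, apply $Z^{z_j}$ to a GHZ input and measure the output in the $X$ basis.
- For fan-out, start all qubits in $|+\rangle$, apply $Z^{z_j}$ to the selected targets, and measure the control in the $X$ basis after the gate.
- For the rotation, prepare the selected qubits in $|z_j\rangle$, the designated qubit in $|+\rangle$, and the rest in $|0\rangle$. Measure the designated qubit in the $Y$ basis after the gate.
- For the two measurement tasks, prepare the selected qubits in $|z_j\rangle$ and the rest in $|0\rangle$. The classical output gives the parity.

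Take $z$ uniformly at random. Summing Eq. (9) over $z$, with and without the sign $(-1)^{|z|}$, gives

$$\Big|\mathbb E\big[(-1)^{|z|}\,\big|\,R,o\big]\Big|\le\Big(\frac{1-\kappa}{1+\kappa}\Big)^K\le e^{-2K\kappa}. \tag{12}$$

In every record, the parity is therefore wrong with probability at least $(1-e^{-2K\kappa})/2$. Averaged over accepted runs, this probability is at most $\delta$. Hence $2K\kappa\le-\ln(1-2\delta)\le4\delta$, as required.

Equation (12) also limits error mitigation. The uniform mixtures of even and of odd strings have $\langle Z^{\otimes N}\rangle=\pm1$. Their outcome distributions have the form $Q(1\pm\beta)$, where $Q$ is their average and $|\beta|\le e^{-2K\kappa}$ pointwise. Their classical fidelity is thus at least $1-e^{-4K\kappa}$. After $M$ independent runs, the squared total variation distance is at most $Me^{-4K\kappa}$.

Determining the sign with success probability $2/3$ consequently takes $M\ge e^{4K\kappa}/9$ runs. At constant depth this is $e^{\Omega(N)}$. The exponential sampling cost in Ref. [5] is therefore unavoidable for a constant-depth Hadamard test.

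### C. GHZ state

Apply DISTRIBUTE to $|+\rangle$ and measure the selected outputs in the $Z$ basis. Given $R$, let $P_0$ and $P_1$ be the probabilities of the two constant strings, and set $u=\sqrt{P_0P_1}$. Positivity of the output state bounds its GHZ fidelity by

$$F\le(P_0+P_1)/2+u.$$

If some $\theta_j$ is $0$ or $\infty$, then $u=0$ and $F\le1/2$.

Otherwise, consider the strings obtained by flipping bit $j$ in the two constant strings. By Eq. (10), their probabilities are at least $\kappa\theta_jP_0$ and $\kappa P_1/\theta_j$, whose sum is at least $2\kappa u$. Since $K\ge3$, all $2K$ such strings are distinct and nonconstant. Therefore

$$2u\le P_0+P_1\le1-2K\kappa u .$$

This gives both $F\le\tfrac12+(1-K\kappa)u$ and $u\le1/[2(1+K\kappa)]$. In every record,

$$F\le\max\Big\{\frac12,\ \frac1{1+K\kappa}\Big\}. \tag{13}$$

Some accepted record has $F\ge1-\delta$, so $K\kappa\le\delta/(1-\delta)\le2\delta$. This completes the proof of Result 3.

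Equation (13) is consistent with the constant-depth order found in Ref. [9], which tolerates a nonzero density of flipped qubits.

### D. W and Dicke states

The preceding argument does not apply to the W state, which is locally close to the vacuum. Equation (10) gives a different obstruction: the excitation number cannot be concentrated more sharply than in a Poisson distribution. Define

$$\omega_k=e^{-k}k^k/k! .$$

**Result 4.** *Fix $k\ge1$ and $\zeta>0$. There is a constant $c>0$ such that, for all sufficiently large $N$, every circuit with a product input and $rd^D\le c\ln N$ has fidelity at most $\omega_k+\zeta$ with the weight-$k$ Dicke state, in every record.*

The proof is in App. B.

The product state with excitation probability $k/N$ per qubit has fidelity tending to $\omega_k$, so this value is sharp. In particular, depth $o(\log^{1/(D+1)}N)$ cannot asymptotically improve on the product-state fidelity $1/e$ with the W state. By Sec. III B, depth $O(\log^{1/(D+1)}N)$ reaches any fixed fidelity below one.

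## V. Conclusion

Readout errors in the DISTRIBUTE–COLLAPSE primitives can be corrected without additional ancillas or discarded shots. With ideal gates, the optimal depth on a $D$-dimensional lattice is $\Theta(\log^{1/(D+1)}(N/\delta))$, and neither extra ancillas nor postselection improves this scaling. The same depth protects any measurement layer of uniformly positive density. With faulty gates and $D\ge2$, the two primitives attain the optimal order of error and the optimal order of depth together.

These results are asymptotic, and we have not optimized their constants. Result 1 assumes nondemolition readout. Result 2 assumes resets as reliable as gates, and Eq. (5) does not count idle errors on separate data qubits. The checks of Ref. [5] also remove some gate errors, so they may remain preferable on small devices. Finding the size at which correction overtakes detection will require a comparison on hardware.

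## Appendix A: Fault counting for DISTRIBUTE and COLLAPSE

We prove Result 2 by identifying an event on which the circuits act ideally.

**Geometry and depth.** Before SPREAD treats axis $i$ at scale $h$, the first $i-1$ coordinates of every copy are multiples of $h$, and its other coordinates are multiples of $2h$. The paths of the new copies are therefore disjoint and meet no other copy. This step takes $h+1$ layers, so SPREAD has depth at most $2DL$. Through $h=2$, no path reaches coordinate $L-1$, and the anchor is untouched.

Step 2 of DISTRIBUTE moves each of two anchors next to the origin by $O(L)$ SWAPs, applies a CNOT, and reverses the SWAPs. The routes stay within the patch and its parent. Colouring patches by their grid coordinates modulo three gives $3^D$ groups, with disjoint routes inside each group. Both primitives thus have depth $O(L)$.

If $L$ does not divide the side of the array, use boxes with sides in $[L,2L)$. Place the anchor and run READ in the cube of side $L$ at the origin. To fill a box, run SPREAD for side $2L$ and omit copies destined for sites outside it. Moves only increase coordinates, so every site of the box is reached. These changes affect only constants. If the array has side less than $L$, use one patch and no measurements, with SPREAD truncated from the next power of two.

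**Sensitive locations.** Call a qubit *live* while it serves as the control, an anchor or a parity bit, or takes part in SPREAD or its inverse as a copy. Its initial reset is included. Holders cease to be live when the repeated readout begins.

Apart from the holder–probe pairs during READ, qubits that are not live are only swapped past live qubits or reset before use. Faults confined to those qubits do not affect the output.

At scale $h$, SPREAD has at most $(L/h)^D$ live copies. The number of locations touching them is at most

$$\sum_hD(h+1)(L/h)^D\le2DL^D\sum_{h=1,2,4,\dots,L/2}h^{1-D}\le4D\,gL^D. \tag{A1}$$

The inverse circuit obeys the same bound. Besides these copies, each patch has at most two live qubits, for $O(L)$ layers. The total number of locations touching a live qubit is therefore $O(gN)$. Except with probability $O(gN\epsilon)$, none of them is faulty.

**The repeated readout.** One READ uses $s\ge L^D/2^{D+1}$ holder–probe pairs. Each pair has at most $5L$ locations during the repetitions. Set $\gamma=(1-2p)/4$.

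By Markov's inequality, more than $\gamma s$ pairs contain a fault with probability at most $5L\epsilon/\gamma$. By Hoeffding's inequality, at least $(p+\gamma)sL$ measurements misfire with probability at most $e^{-2\gamma^2sL}$. Suppose that neither event occurs and that no location touching a live qubit is faulty.

Some pair is then free of faults. Its holder acts only as a CNOT control and is afterwards discarded. We may insert an ideal $Z$ measurement of this holder just after SPREAD, without changing the joint state of the reports and the live qubits. If its outcome is $x$, all holders become $|x\rangle$, and the live qubits are left exactly as by an ideal measurement of the origin.

From this point the pairs evolve separately. In a fault-free pair, every measurement that does not misfire reports $x$, because the probe is reset each time. The number of wrong reports is thus less than

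$$\gamma sL+(p+\gamma)sL=sL/2,$$

so the majority equals $x$.

If this holds in every patch, the primitive acts ideally. The excluded events depend only on the locations of faults and misfires. Their total probability is at most

$$O(gN\epsilon)+\frac N{L^D}\Big(\frac{5L\epsilon}\gamma+e^{-\gamma^2L^{D+1}/2^D}\Big),$$

which proves Eq. (5). ∎

## Appendix B: Fidelity bound for Dicke states

Fix $\eta\in(0,1)$ and set $s=\lceil4Dd/\eta\rceil$. Place cubes of side $s$ on a grid of period $s+4d$. A uniformly random shift leaves any given site uncovered with probability at most $4Dd/(s+4d)\le\eta$. Choose a shift that leaves at most $\eta N$ output qubits uncovered.

Let the regions $B_j$ be the cubes that contain output qubits. They are more than $4d$ apart, each contains at most $b=qs^D$ outputs, and we may take $V=qr(s+4d)^D$. Measure the outputs in the $Z$ basis, and set $z_j=1$ if $B_j$ contains an excitation.

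Fix a record, with output state $\rho$ and fidelity $F=\langle D^N_k|\rho|D^N_k\rangle$. Call a region *heavy* if $\theta_j>\eta\kappa$, and *light* otherwise. In every product component of Eq. (10), the odds of $z_j=1$ are at least $\eta\kappa^2$ for a heavy region and at most $\eta$ for a light one. Let $H$ be the number of heavy regions.

**Case 1: $H\ge\eta N/b$.** Let $X$ count the excited heavy regions. In each component, these regions are excited independently, each with probability at least $\eta\kappa^2/2$. The Dicke state is supported on $X\le k$, so

$$F\le\Pr(X\le k)\le2^k\,\mathbb E\,2^{-X}\le2^k\exp\!\Big(-\frac{\eta^2\kappa^2N}{4b}\Big). \tag{B1}$$

**Case 2: $H<\eta N/b$.** Let $\Pi$ project onto the event that exactly $k$ light regions are excited. Consider one component, with odds $a_j\le\eta$ on the light regions and $\Lambda=\sum_ja_j$. Since $\ln(1+a_j)\ge a_j/(1+\eta)$, the event has probability

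$$\frac{\sum_{|J|=k}\prod_{j\in J}a_j}{\prod_j(1+a_j)}\le\frac{\Lambda^k}{k!}\,e^{-\Lambda/(1+\eta)}\le(1+\eta)^k\omega_k .$$

Averaging over components gives $\operatorname{tr}(\rho\Pi)\le(1+\eta)^k\omega_k$.

At most $2\eta N$ outputs lie outside the light regions. In the Dicke state, the event fails only if an excitation lies on one of these outputs or two excitations share a region. This has probability at most $2k\eta+k^2b/N$. The triangle inequality now gives

$$\begin{aligned}\sqrt F&\le\big\|\sqrt\rho\,\Pi|D^N_k\rangle\big\|+\big\|(1-\Pi)|D^N_k\rangle\big\|\\&\le\sqrt{(1+\eta)^k\omega_k}+\sqrt{2k\eta+k^2b/N}.\end{aligned} \tag{B2}$$

Choose $\eta$ so small that the square of the right side, with $b/N$ set to zero, is below $\omega_k+\zeta/2$. For this fixed $\eta$, both $V$ and $b$ are $O(rd^D)$. If $rd^D\le c\ln N$ with $c$ sufficiently small, then $\kappa^2\ge N^{-1/2}$ and $b=O(\log N)$.

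The bound (B1) therefore tends to zero, while Eq. (B2) gives $F\le\omega_k+\zeta$ for large $N$. Both estimates are uniform over circuits and records, which proves Result 4. ∎
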